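\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\DIST}{\mathrm{DIST}}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\COVER}{\mathrm{COVER}}

\begin{document}
\begin{frontmatter}
\title{Exact $2^k$ and $4^k$ Barriers for Detecting $k$-Distinct Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_{k,n}$ consist of the length-$k$ words over $[n]$ whose symbols are pairwise different. Small automata for this language are sought because they give monotone dynamic programs for two tasks: detecting a walk that spells such a word in a labeled graph, and finding the weight of a lightest simple path on $k$ vertices. We determine the best exponential base that monotone computation can attain. For circuits it is exactly $2$ for both tasks, even when the gates are arbitrary nondecreasing functions of two real numbers. For monotone formulas solving the first task on graphs of size polynomial in $k$, it is exactly $4$. Thus dynamic representative sets and divide-and-color both have the optimal base in their models.

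The Boolean lower bounds already hold for Set Cover with $k$ elements and $k^{O(1)}$ sets of size $O(\log k)$. In particular, the Log-Set Cover Conjecture is true for monotone circuits. The proof assigns to every gate the part of a solution for which it is responsible, and shows that this part can occupy only a few different subsets of the universe.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For integers $k\le n$, the $k$-distinct language is
\[
 L_{k,n}\triangleq\{a_1\cdots a_k\in[n]^k : a_i\ne a_j\text{ for all }i\ne j\}\ .
\]
Ben-Basat, Gabizon, and Zehavi~\cite{BGZ} studied nondeterministic finite automata (NFAs) for it as a tool for problems such as the following.
\begin{itemize}
\item $\DIST_{k,n}$ has an input bit $x_{u,a,v}$ for all $u,a,v\in[n]$, telling whether there is an arc from $u$ to $v$ with label $a$. It equals $1$ if some walk spells a word of $L_{k,n}$.
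\item $\PATH_{k,n}$ receives a positive real weight for each arc of the complete digraph on $[n]$. It returns the least weight of a simple path on $k$ vertices.
\end{itemize}
The product of the input graph with an NFA of size $s$ gives circuits of size $sn^{O(1)}$ for these problems, over $\{\vee,\wedge\}$ and $\{\min,+\}$ respectively. They proved a lower bound on $s$ with base $2$ and an upper bound with base $4$. Ben Basat~\cite{BB} recently lowered the latter base to $3.918$.

A dynamic program need not come from an automaton, so these bounds do not tell us how far the approach can go. Indeed, Nederlof~\cite{Ned} reaches $2^{k+o(k)}n^{O(1)}$ with a recurrence that also takes maxima. We find the limit for all monotone recurrences.

A \emph{monotone real circuit}~\cite{Pud,HC} is an acyclic graph whose nodes are sources and gates. A source holds a variable or a constant. A gate applies an arbitrary nondecreasing function $\mathbb R^2\to\mathbb R$ to its two children. Circuits over $\{\vee,\wedge\}$ or $\{\min,\max,+\}$ are special cases. A \emph{monotone formula} is a binary tree of $\vee$ and $\wedge$ gates. Logarithms and entropies are in base two.

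\subsection{Related work}

Exact bases were known in models where one can read off the partial solutions represented by each node. Besides the NFA lower bound, these results include the limitation of the algebraic method proved by Koutis and Williams~\cite{KW}, and the base $4$ for regular expressions proved by Molina Lovett and Shallit~\cite{MS}. Jerrum and Snir~\cite{JS} proved base $2$ for $(\min,+)$ circuits solving the traveling salesman and assignment problems. Recent extensions treat bounded pathwidth~\cite{KN} and scalar multiplication gates~\cite{HS}. These models do not allow both $\min$ and $\max$, a combination that can reduce circuit size exponentially~\cite{JuS}.

For monotone Boolean computation, Razborov's bound for matching~\cite{Raz} has been raised to an exponential one~\cite{CGRSS}. Lifting gives exponential bounds for monotone real circuits~\cite{GGKS}, and strong bounds are known for formulas~\cite{RW,PR}. See~\cite{CLSS} for lower bounds on Orthogonal Vectors in restricted models. The reductions that we know from these results to $\DIST$ lose at least a constant factor in the exponent. To our knowledge, monotone circuits of size $1.99^kn^{O(1)}$ had not been excluded for either of our problems.

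The usual evidence for the optimality of $2^k$ has been conditional. For example, Kowalik and Lauri~\cite{KL} derive it for colorful paths from the Set Cover Conjecture~\cite{Cyg}. That conjecture concerns sets of bounded size and has just been refuted~\cite{CMZ,KKN}. The weaker Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT} asserts that, for every $\varepsilon>0$, Set Cover with $k$ elements and sets of size $O_\varepsilon(\log k)$ has no algorithm running in $2^{(1-\varepsilon)k}$ times a polynomial in the input size. We prove its analogue for monotone circuits.

Several of our ingredients are borrowed. The rejected test inputs are a modulo-$q$ version of Razborov's odd cuts~\cite{Raz}. Charging each solution to a gate is the bottleneck method~\cite{JS,HC}, and our traces resemble the sensitivity sets of Rossman~\cite{Ros}. Discarding small sets of rejected inputs follows~\cite{GGKS}. We also use the standard link between large Fourier coefficients and additive relations (see~\cite{Shk}), Natarajan's notion of shattering~\cite{Nat}, and formula balancing~\cite{BCE,BoB}. The main new step is to bound the number of sets that one gate can see.

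\subsection{Overview of our results}

\begin{theorem}[Main theorem]\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $3\le k\le n$, every monotone real circuit for $\PATH_{k,n}$ has at least $2^k/(4k^4)$ gates.
\item For $k\ge C$ and $n\ge k^C$, every monotone real circuit for $\DIST_{k,n}$ has at least $2^{(1-\varepsilon)k}$ gates.
\item For $k\ge C$ and $n\ge k^C$, every monotone formula for $\DIST_{k,n}$ has at least $4^{(1-\varepsilon)k}$ leaves.
\end{enumerate}
\end{theorem}

All three bases are optimal, as Table~\ref{tab:results} shows. The upper bounds come from~\cite{Ned} and from divide-and-color~\cite{KMRR}; \ref{app:upper} writes them as circuits and formulas. The theorem does not determine the optimal base for NFAs.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
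Problem & Model & Lower bound & Upper bound\\
\midrule
$\PATH_{k,n}$ & circuits (\S\ref{sec:weighted}) & $2^k/(4k^4)$ & $2^{k+o(k)}n^{O(1)}$\\
$\DIST_{k,n}$ & circuits (\S\ref{sec:circuits}) & $2^{(1-\varepsilon)k}$ & $2^{k+o(k)}n^{O(1)}$\\
$\DIST_{k,n}$ & formulas (\S\ref{sec:formulas}) & $4^{(1-\varepsilon)k}$ & $4^kn^{O(\log k)}$\\
\bottomrule
\end{tabular}
\caption{The three lower bounds and the constructions that they match.}
\label{tab:results}
\end{table}

Parts (b) and (c) follow from a result about Set Cover. Let $\cH$ be a family of $d$-element subsets of a universe of size $dm$. The function $\COVER_\cH$ has a bit $x_A$ for each $A\in\cH$. It equals $1$ if some $m$ sets with $x_A=1$ cover the universe.

\begin{theorem}[Set Cover]\label{thm:cover}
For every $\varepsilon>0$ there is a constant $c$ with the following property. Let $m$ be sufficiently large, $d=\lceil c\log m\rceil$, and $k=dm$. There is a family $\cH$ of $k^{O_\varepsilon(1)}$ sets of size $d$, over a universe of size $k$, such that $\COVER_\cH$ requires $2^{(1-\varepsilon)k}$ gates in a monotone real circuit and $4^{(1-\varepsilon)k}$ leaves in a monotone formula.
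\end{theorem}

The proofs share one plan. A solution is a partition $P$ of a universe. We compare it with test inputs that are worse than $P$ on exactly one part. A node is responsible for that part if its value distinguishes the two inputs in the appropriate direction. We show that, as $P$ varies, the union of the parts for which a node is responsible takes few values. Every $P$ has a gate at which these unions split the universe evenly, and only about a $2^{-k}$ fraction of solutions respect a given even split.

We carry out this plan in three stages. For weighted paths, a pigeonhole argument shows that the unions at a node are nested (Section~\ref{sec:weighted}). For Boolean inputs, we replace the weights by elements of a finite field and bound the number of unions by Fourier analysis (Sections~\ref{sec:gadget}--\ref{sec:unions}). Finally, we use that bound with one split for circuits, and with several nested splits for formulas (Sections~\ref{sec:circuits} and~\ref{sec:formulas}).

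\section{Traces and balanced gates}

Write $f_v$ for the function computed at node $v$. We assume that every node feeds into the output. If a gate $v$ has children $v',v''$, then monotonicity gives
\begin{equation}\label{eq:mono}
 f_v(x)<f_v(y)\quad\Longrightarrow\quad
 f_{v'}(x)<f_{v'}(y)\ \text{ or }\ f_{v''}(x)<f_{v''}(y)\ .
\end{equation}

\begin{definition}[Trace]
A \emph{trace} of a finite set $P$ assigns a set $J_v\subseteq P$ to every node, so that $|J_v|\le1$ at sources, $J_v\subseteq J_{v'}\cup J_{v''}$ at gates, and $J_v=P$ at the output.
\end{definition}

The \emph{entropy} of a partition whose parts have relative sizes $\tau_i$ is $-\sum_i\tau_i\log\tau_i$. Empty parts contribute zero.

\begin{lemma}[Balanced gate]\label{lem:split}
Fix a trace, a node $w$, and $K\subseteq J_w$ with $|K|\ge2$. There are a gate $v$ at or below $w$ and a child $v'$ of $v$ such that
\[
 K^1=K\cap J_v\cap J_{v'},\qquad K^2=(K\cap J_v)\setminus J_{v'},\qquad K^3=K\setminus J_v
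\]
all have size at most $|K|/2$. Moreover, $|K^1|\ge|K|/4$, and this partition of $K$ has entropy at least $2(1-|K^1|/|K|)\ge1$.
\end{lemma}

\begin{proof}
Starting at $w$, move to a child whose set contains more than half of $K$ for as long as one exists. No source has this property, so we stop at a gate $v$. Let $v'$ be the child whose set contains more of $K\cap J_v$. Then $|K^2|\le|K^1|\le|K|/2$ and $|K^3|\le|K|/2$. The relative sizes $(\tau_1,\tau_2,\tau_3)$ therefore lie in the triangle with corners
\[
 (\tfrac14,\tfrac14,\tfrac12),\qquad(\tfrac12,0,\tfrac12),\qquad(\tfrac12,\tfrac12,0)\ .
\]
The entropy plus $2\tau_1$ is concave and equals $2$ at each corner.
\end{proof}

Throughout, $1_A$ is the indicator vector of a set $A$, and $g(A)=\sum_{x\in A}g(x)$.

\section{Weighted paths}\label{sec:weighted}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Call an arc $(i,j)$ \emph{usable} if $i\ne j$, $1\le i<k$, and $1<j\le k$. Identify it with the subset $\{i^+,j^-\}$ of
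\[
 X\triangleq\{i^+:1\le i<k\}\cup\{j^-:1<j\le k\}\ .
\]
The simple $k$-vertex paths made of usable arcs are the $(k-2)!$ Hamiltonian paths of $[k]$ from $1$ to $k$. Let $P$ range over these paths. Each is a partition of $X$ into $k-1$ arcs.

Fix a circuit with $T$ gates. Let $R$ be the number of triples $(v,P,A)$ with $v$ a node and $A\in P$. Put $N=2(R+1)2^R$, and let $B\ge N^{R+1}$ be a sufficiently large integer.

\paragraph{Step 1: test inputs}
For $g\in\{B+1,\ldots,2B\}^X$, let $w^g$ give weight $g(A)$ to each usable arc $A$ and weight $4kB$ to all other arcs. For $A\in P$ and $1\le t\le N^{R+1}$, obtain $w^{g,P,A,t}$ from $w^g$ by lowering the weight of $A$ by $t$ and setting the weights outside $P$ to $4kB$. The outputs on these two inputs are $g(X)$ and $g(X)-t$, and only $A$ becomes lighter. By \eqref{eq:mono}, the sets
\[
 J_v^t(g,P)\triangleq\{A\in P:f_v(w^{g,P,A,t})<f_v(w^g)\}
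\]
form a trace of $P$.

\paragraph{Step 2: a stable scale}
For fixed $g$, these sets grow with $t$, and their total size over all $v,P$ is at most $R$. Hence some $t\in\{1,N,\ldots,N^R\}$ satisfies $J_v^t(g,P)=J_v^{Nt}(g,P)$ for all $v,P$. Color $g$ by such a $t$ together with all the sets $J_v^t(g,P)$. There are at most $N/2$ colors, so some color class $G$ has density at least $2/N$. Denote its color by $t$ and $(J_v(P))_{v,P}$.

For distinct $x,y\in X$, there are $g,g'\in G$ with
\begin{equation}\label{eq:pair}
 g'=g+s(1_{\{x\}}-1_{\{y\}}),\qquad t\le s\le Nt\ .
\end{equation}
Indeed, as $B\to\infty$, all but an $o(1)$ fraction of the box can be divided into $N$-term progressions with difference $t(1_{\{x\}}-1_{\{y\}})$. One of them contains two points of $G$.

\paragraph{Step 3: the unions at a node are nested}
Let $U_v(P)\subseteq X$ be the union of the arcs in $J_v(P)$. Suppose that $x\in U_v(P)\setminus U_v(P')$ and $y\in U_v(P')\setminus U_v(P)$. Take $g,g'$ as in \eqref{eq:pair}. Let $A_x,A_y$ be the arcs of $P$ containing $x,y$, so that $A_x\in J_v(P)$ and $A_y\notin J_v(P)$. Since $t\le s\le Nt$, we have $w^{g',P,A_x,t}\ge w^{g,P,A_y,Nt}$ on every arc. Therefore
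\[
 f_v(w^{g'})>f_v(w^{g',P,A_x,t})\ge f_v(w^{g,P,A_y,Nt})\ge f_v(w^g)\ .
\]
Exchanging $(P,x,g)$ with $(P',y,g')$ gives $f_v(w^g)>f_v(w^{g'})$, a contradiction. Thus the sets $U_v(P)$ at one node are nested. Their sizes are even and at most $2(k-1)$, so there are at most $k$ of them.

\paragraph{Step 4: count paths}
Apply Lemma~\ref{lem:split} at the output with $K=P$. The resulting partition of $X$ into three parts is determined by $U_v(P)$ and $U_{v'}(P)$. At most $2Tk^2$ partitions arise in this way. Put $h=k-1$. If the parts contain $h_1,h_2,h_3\le h/2$ arcs, then at most
\[
 h_1!\,h_2!\,h_3!\le\lfloor h/2\rfloor!\,\lceil h/2\rceil!\le k\,h!\,2^{-h}
\]
paths respect the partition. Hence $(h-1)!\le2Tk^3h!\,2^{-h}$, which gives $T\ge2^k/(4k^4)$.
\end{proof}

\section{A sparse covering gadget}\label{sec:gadget}

The preceding proof needs enormous weights. For Boolean inputs we use weights in a prime field $\F_q$, together with a sparse set system.

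Let $d=\lceil c\log m\rceil$, $k=dm$, and $V=[d]\times[m]$. An \emph{edge} is a subset of $V$ with one element in each row $\{i\}\times[m]$. A \emph{perfect matching} is a partition of $V$ into $m$ edges. With $c,q$ fixed and $m\to\infty$, we have
\begin{equation}\label{eq:small}
 m^m\le2^{k/c},\qquad q^m=2^{o(k)}\ .
\end{equation}

\begin{lemma}[Gadget]\label{lem:gadget}
For all integers $D,M\ge2$ there is an integer $Q$ such that the following holds, with $\gamma=(12D)^{-2}$. For every prime $q$, every $c\ge3$, and all sufficiently large $m$, there are a set $\cH$ of edges and a set $\cP$ of perfect matchings contained in $\cH$ with these properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item $|\cH|\le(3D)^d$ and $|\cP|\ge D^km^{-m}$.
\item The union of any $s$ edges of a member of $\cP$ has at most $m^{2s}\max\{1,Ds/m\}^{ds}$ partitions into edges of $\cH$.
\item Any $\gamma m$ or fewer edges of $\cH$ have linearly independent indicator vectors over $\F_q$.
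\item Let $A_1,\ldots,A_t\in\cH$ be distinct, with $m\le t\le Mm$, and let $\lambda\in\F_q^t$. If $\lambda_1,\ldots,\lambda_m$ are nonzero and no value occurs more than $m/Q$ times among them, then $\sum_{i=1}^t\lambda_i1_{A_i}\ne0$.
\end{enumerate}
\end{lemma}

A random set of edges works; the calculation is in \ref{app:gadget}. We fix $D$ from now on. A statement holds \emph{for suitable gadgets} if there are $M$ and $q$, depending only on $D$ and the constant named in the statement, for which it holds once $c$ and then $m$ are sufficiently large.

\section{Counting large Fourier coefficients}\label{sec:fourier}

Let $\mu$ be the uniform probability measure on $\F_q^V$, and let $\omega=\exp(2\pi\mathrm i/q)$. Call $Y\subseteq\F_q^V$ \emph{large} if $\mu(Y)\ge(16D)^{-k}$. This threshold does not depend on $q$. Define
\[
 \widehat Y(z)\triangleq\E_{g\in Y}\,\omega^{\langle g,z\rangle}\ .
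\]
Let $Z_s$ be the set of linear combinations of at most $s$ vectors $1_A$ with $A\in\cH$. For each vector under consideration we fix a shortest representation $\sum_i\lambda_i1_{A_i}$. Its edges are distinct and its coefficients are nonzero. At most $q^s$ coefficient sequences occur in $Z_s$.

The goal of this section is the following bound.

\begin{proposition}[Few large coefficients]\label{prop:fourier}
Let $0<\sigma<1$. For suitable gadgets, for every large $Y$ and every $1\le s\le m$, at most $2^{\sigma ds}$ vectors $z\in Z_s$ satisfy $|\widehat Y(z)|\ge m^{-3s}$.
\end{proposition}

\subsection{Three tools}

\begin{lemma}[Moments]\label{lem:moment}
Let $S\ne\varnothing$ and suppose that $|\widehat Y(z)|\ge\xi$ for all $z\in S$. Draw $z_1,\ldots,z_{2\ell}$ independently and uniformly from $S$, and put
\begin{equation}\label{eq:w}
 w=z_1+\cdots+z_\ell-z_{\ell+1}-\cdots-z_{2\ell}\ .
\end{equation}
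Then $\E|\widehat Y(w)|\ge\xi^{2\ell}$ and $\Pr[w=0]\ge\mu(Y)\xi^{2\ell}$.
\end{lemma}

\begin{proof}
Choose complex numbers $\theta_z$ of modulus one with $\theta_z\widehat Y(z)=|\widehat Y(z)|$. Put $F(g)=\E_{z\in S}\theta_z\omega^{\langle g,z\rangle}$. Then $\E_{g\in Y}F(g)\ge\xi$, so
\[
 \xi^{2\ell}\le\E_{g\in Y}|F(g)|^{2\ell}\le\mu(Y)^{-1}\E_{g\in\F_q^V}|F(g)|^{2\ell}\ .
\]
After expanding the powers, the first expectation is at most $\E|\widehat Y(w)|$ and the second is at most $\Pr[w=0]$.
\end{proof}

\begin{lemma}[Bounded alphabets]\label{lem:alphabet}
For every integer $b\ge2$ and every $\eta>0$ there is $\ell=\ell(D,b,\eta)$ with the following property. Let $q>\ell$, let $Y$ be large, and let $\Lambda_x\subseteq\F_q$ have size at most $b$ for each $x\in V$. Then at most $2^{\eta k}$ vectors $z\in\prod_x\Lambda_x$ satisfy $|\widehat Y(z)|\ge2^{-k/\ell}$.
\end{lemma}

\begin{proof}
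A \emph{box} consists of a set $I\subseteq V$ and a two-element subset of $\Lambda_x$ for each $x\in I$. A set $S$ of vectors \emph{shatters} the box if all $2^{|I|}$ patterns in the box occur as restrictions of members of $S$. Every $S\subseteq\prod_x\Lambda_x$ shatters at least $|S|$ boxes. To see this, induct on the number of coordinates and divide $S$ into classes by the last one. A box on the earlier coordinates that is shattered by $j\ge1$ classes gives $1+\binom j2\ge j$ boxes shattered by $S$.

Now let $S$ be the set of vectors in the statement, and suppose that it shatters a box on $I$. Pick one vector for each pattern and apply Lemma~\ref{lem:moment} to these $2^{|I|}$ vectors. The coordinates of $w$ in $I$ are independent. Since $q>\ell$, each vanishes with probability $\binom{2\ell}{\ell}4^{-\ell}\le\ell^{-1/2}$. Hence $\ell^{-|I|/2}\ge(64D)^{-k}$. In other words, $|I|\le\rho k$ for $\rho=2\log(64D)/\log\ell$. It follows that
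\[
 |S|\le\sum_{i\le\rho k}\binom ki b^{2i}\le2^{\eta k}
\]
when $\ell$ is sufficiently large.
\end{proof}

\begin{lemma}[Repeated edges]\label{lem:repeat}
Let $S$ be a set of tuples of edges of $\cH$, all of the same length, which is at most $s$. Suppose that a tuple in $S$ is determined by its entries in a fixed set $I$ of positions. Let $W$ be a set of at most $m$ edges. Draw $N\ge2$ tuples independently and uniformly from $S$. Call an entry in a position of $I$ \emph{lonely} if its edge lies neither in $W$ nor in another draw. For $1\le r\le N$, the probability that at most $u$ entries are lonely is at most
\[
 2^N(3D)^{du'}\left(\frac{(Ns+m+1)^s}{|S|}\right)^r,
 \qquad u'\triangleq u+\frac{sr(r-1)}{N-1}\ .
\]
\end{lemma}

\begin{proof}
Suppose that at most $u$ entries are lonely. For every entry whose edge occurs in another draw, choose one such draw as its partner. Let $R$ be a random set of $r$ draws. The expected number of entries whose own draw and partner both lie in $R$ is at most $sr(r-1)/(N-1)$. So for some $R$, all but at most $u'$ of its entries in positions of $I$ occur in $W$ or in a draw outside $R$.

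Fix one of the at most $2^N$ sets $R$, and condition on the other draws. There are at most $Ns+m$ known edges. For each of the at most $sr$ relevant entries in $R$, specify a known edge or declare it new. Then list the at most $u'$ new edges. This gives at most $(Ns+m+1)^{sr}|\cH|^{u'}$ outcomes, each of probability $|S|^{-r}$.
\end{proof}

\subsection{Combinations of up to $m$ edges}

\begin{lemma}\label{lem:dense}
Let $\eta>0$. There is $\alpha>0$ such that, for suitable gadgets and every large $Y$, at most $2^{\eta k}$ vectors $z\in Z_m$ satisfy $|\widehat Y(z)|\ge2^{-\alpha k}$.
\end{lemma}

\begin{proof}
Choose an integer $r$ with $2^{r\eta/8}\ge300D^3$, put $M=2r^2$, and take $Q$ from Lemma~\ref{lem:gadget}. Let $B$ be a sufficiently large integer in terms of $M,Q,\eta$. Take $\ell$ from Lemma~\ref{lem:alphabet} for $b=(B+1)^{MQ}$ and $\eta/5$. Choose a prime $q>\ell$, put $\alpha=\min\{1/M,1/\ell\}$, and let $c\ge16/\eta$.

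Suppose that the bound fails. By \eqref{eq:small}, at least $2^{3\eta k/4}$ of the vectors share one coefficient sequence $\lambda$. Call position $i$ \emph{rare} if the value $\lambda_i$ occurs at most $m/(MQ)$ times in $\lambda$. The \emph{rare part} of a vector is its tuple of edges in rare positions. One of two cases holds.

\paragraph{Case 1: at least $2^{\eta k/4}$ vectors have distinct rare parts}
Draw $M$ of these vectors and form $w$ as in \eqref{eq:w}. Lemma~\ref{lem:moment} gives
\[
 \Pr[w=0]\ge(16D)^{-k}2^{-\alpha Mk}\ge(32D)^{-k}\ .
\]
Use Lemma~\ref{lem:repeat} with $I$ the rare positions and $W=\varnothing$. If $w=0$, collecting equal edges gives a linear relation among at most $Mm$ distinct edges. A lonely entry keeps its coefficient $\pm\lambda_i\ne0$. Each value occurs at most $M\cdot m/(MQ)=m/Q$ times among these coefficients. By (G4), fewer than $m$ entries are lonely. Taking $N=M$ and $s=u=m$, so that $u'\le2m$, we obtain
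\[
 \Pr[w=0]\le2^M(3D)^{2k}\bigl(m^{2m}2^{-\eta k/4}\bigr)^r
 \le2^M\left(\frac{9D^2}{300D^3}\right)^k .
\]
Since $300/9>32$, the two bounds contradict each other for large $k$.

\paragraph{Case 2: at least $2^{\eta k/2}$ vectors have the same rare part}
These vectors have the form
\[
 z(x)=z_0(x)+\sum_a a\,n_a(x)\ .
\]
Here $z_0$ is fixed, $a$ ranges over the at most $MQ$ values in positions that are not rare, and $n_a(x)$ counts the edges with coefficient $a$ that contain $x$. The sum of all the integers $n_a(x)$ is at most $k$.

Call $x$ \emph{crowded} if $\sum_an_a(x)>B$. At most $k/B$ elements are crowded. The number of ways to choose them, together with their integers $n_a(x)$, is at most
\[
 \binom{k+\lfloor MQk/B\rfloor}{k}\sum_{i\le k/B}\binom ki\le2^{\eta k/4}\ ,
\]
by the choice of $B$. Thus at least $2^{\eta k/4}$ vectors have the same crowded set and agree on it. At every other coordinate they take at most $(B+1)^{MQ}=b$ values. This contradicts Lemma~\ref{lem:alphabet}.
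\end{proof}

\subsection{Combinations of fewer edges}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Put $\beta=\sigma/(8\log(3D))$ and $\eta=\sigma\beta\gamma/64$. Take $\alpha,M,q$ from Lemma~\ref{lem:dense}, and require $c\ge\max\{3/\alpha,1/\eta\}$. If $s\ge\gamma m/4$, that lemma already suffices, because $m^{-3s}\ge2^{-\alpha k}$ and $\eta k\le\sigma ds$.

Otherwise put $N=2\lfloor\gamma m/(4s)\rfloor$, so that $\gamma m/4\le Ns\le\gamma m/2$. Suppose that the bound fails. Then a set $S$ of at least $2^{\sigma ds}q^{-s}\ge2^{3\sigma ds/4}$ of the vectors share a coefficient sequence. Draw $N$ vectors from $S$ and form $w$ as in \eqref{eq:w}.

Fix a possible value $w_0$. By (G3), it has a unique representation by at most $\gamma m/2$ distinct edges with nonzero coefficients. Let $W$ be the set of these edges. If $w=w_0$, every edge that occurs in only one draw lies in $W$. Apply Lemma~\ref{lem:repeat} with all positions in $I$, with $u=0$, and with $r=\lceil\beta N\rceil$. Then $u'\le2\beta sr$ and $Ns+m+1\le m^2\le2^{\sigma d/4}$. Consequently,
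\[
 \Pr[w=w_0]\le2^m\cdot2^{\sigma dsr/4}\cdot2^{-\sigma dsr/2}\le2^{m-4\eta k}\ ,
\]
where we used $sr\ge\beta\gamma m/4$. Since $w\in Z_m$, Lemma~\ref{lem:dense} now gives
\[
 \E|\widehat Y(w)|\le2^{-\alpha k}+2^{m-3\eta k}\ .
\]
Lemma~\ref{lem:moment} gives $\E|\widehat Y(w)|\ge m^{-3sN}\ge m^{-m}\ge2^{-k/c}$. These bounds contradict each other for large $m$.
\end{proof}

\section{Every node sees few unions}\label{sec:unions}

\begin{proposition}[Few unions]\label{prop:unions}
Let $0<\delta<1$. For suitable gadgets, the following holds for every monotone real circuit with at most $5^k$ nodes that computes $\COVER_\cH$. Each $P\in\cP$ has a trace $(J_v(P))_v$ such that, for every node $v$, the union
\[
 U_v(P)\triangleq\bigcup_{A\in J_v(P)}A
\]
takes at most $2^{\delta k}$ values as $P$ ranges over $\cP$.
\end{proposition}

\begin{proof}
Put $\nu=\lceil\log D\rceil$. Use Proposition~\ref{prop:fourier} with $\sigma=\delta/(2\nu)$, and require $c\ge20\nu/\delta$. The proof has five steps.

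\paragraph{Step 1: test inputs}
For $P\in\cP$, let $x^P$ select exactly the edges of $P$. This input is accepted. For $g\in\F_q^V$ with $g(V)=1$, let $x^g$ select the edges $A\in\cH$ with $g(A)=0$. This input is rejected, since a cover by $m$ edges is a partition and would give $g(V)=0$.

For a partition $\pi$ of $V$ and a block $B\in\pi$, define
\[
 \Gamma(\pi,B)\triangleq\{g:g(B)=1,\ g(B')=0\text{ for all other }B'\in\pi\}\ .
\]
For $A\in P$, the set $\Gamma(P,A)$ has measure $q^{-m}$. If $g$ belongs to it, then $A$ is the only edge of $P$ missing from $x^g$.

\paragraph{Step 2: discard small sets}
Start with $G=\{g:g(V)=1\}$, and write
\[
 Y_v(P)\triangleq\{g\in G:f_v(x^g)<f_v(x^P)\}\ .
\]
While some $Y_v(P)\cap\Gamma(P,A)$ is nonempty but not large, delete it from $G$. Each triple $(v,P,A)$ causes at most one deletion, and $|\cP|\le|\cH|^m\le(3D)^k$. The total deleted measure is therefore at most
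\[
 5^k(3D)^km\,(16D)^{-k}<q^{-m}\ .
\]
Thus the final $G$ meets every $\Gamma(P,A)$. For this $G$, put
\[
 J_v(P)\triangleq\{A\in P:Y_v(P)\cap\Gamma(P,A)\ne\varnothing\}\ .
\]
At the output this set is $P$. At a source $x_A$ it is contained in $\{A\}$, and at a constant it is empty. Together with \eqref{eq:mono}, this shows that we have a trace. Moreover, $Y_v(P)\cap\Gamma(P,A)$ is large for every $A\in J_v(P)$.

\paragraph{Step 3: nested large sets}
Fix $v$ for the rest of the proof. The sets $Y_v(P)$ are nested, because they differ only in the threshold $f_v(x^P)$. We claim that, for any nested family of large sets and any $1\le s\le m$, at most
\begin{equation}\label{eq:list}
 m^{4s}2^{\sigma ds}
\end{equation}
vectors $z\in Z_s$ satisfy $|\widehat Y(z)|\ge\xi\triangleq m^{-2s}$ for some member $Y$.

Group the members so that the measures within a group differ by a factor of at most $1+\xi/4$. At most $1+8k\ln(16D)/\xi\le m^{4s}$ groups are needed. If $Y'\subseteq Y$ lie in one group, then
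\[
 |\widehat Y(z)-\widehat{Y'}(z)|\le2(1-|Y'|/|Y|)\le\xi/2\ .
\]
Since $\xi/2\ge m^{-3s}$, the claim follows by applying Proposition~\ref{prop:fourier} to one member of each group.

\paragraph{Step 4: refine a partition}
For a given $P$, we refine a partition $\pi$ of $V$, starting from $\{V\}$. Every block will be a union of edges of $P$, consisting either of one edge or of more than $m/D$ edges. We stop when $U_v(P)$ is a union of blocks.

If we have not stopped, some block $B$ contains edges $A\in J_v(P)$ and $A'\in P\setminus J_v(P)$. Both $\Gamma(P,A)$ and $\Gamma(P,A')$ are subsets of $\Gamma(\pi,B)$. By Step~2, the set
\[
 Y\triangleq Y_v(P)\cap\Gamma(\pi,B)
\]
is large and disjoint from $\Gamma(P,A')$.

Let $W_P$ be the span of the indicators of the edges of $P$. Let $W_\pi\subseteq W_P$ be the span of the indicators of the blocks. From each coset of $W_\pi$ in $W_P$, choose a representative $z=\sum_{E\in P}\lambda_E1_E$ such that, within every block, $0$ is a most frequent coefficient. The zero coset is represented by $0$.

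Fix $g_0\in\Gamma(P,A')$. For $g\in Y$, the vector $g-g_0$ is orthogonal to $W_\pi$ but not to $W_P$. Hence $\omega^{\langle g-g_0,z\rangle}$ sums to zero over the representatives. Averaging over $g\in Y$ gives
\[
 1+\sum_{z\ne0}\omega^{-\langle g_0,z\rangle}\widehat Y(z)=0\ .
\]
At most $(qm)^s$ representatives have exactly $s$ nonzero coefficients, and $\sum_{s\ge1}(qm)^sm^{-2s}<1$. So, for some $s\ge1$, a representative $z$ with $s$ nonzero coefficients has $|\widehat Y(z)|\ge m^{-2s}$.

Split every block according to the value of $z$. This strictly refines $\pi$, because $z\notin W_\pi$. Then break each block with at least two and at most $m/D$ edges into its edges. This completes one round.

Suppose that an edge has a nonzero coefficient in a round. Then its block had more than $m/D$ edges, and the split at least halves that block, because $0$ is a most frequent coefficient. This happens at most $\nu$ times to each edge. The values of $s$ therefore sum to at most $\nu m$ over all rounds.

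\paragraph{Step 5: count the records}
Run Step~4 for every $P\in\cP$, record the choices, and arrange the records in a prefix tree. The earlier choices determine the current partition $\pi$. Given them, the next choice has the following number of possibilities.
\begin{itemize}
\item Stopping, or choosing $B$ and $s$, has at most $1+m^2\le m^3$ possibilities.
\item The number of possibilities for $z$ is bounded by \eqref{eq:list}, applied to the large members of the nested family $\{Y_v(P)\cap\Gamma(\pi,B):P\in\cP\}$.
\item Breaking a block of $t\le m/D$ edges has at most $m^{2t}$ possibilities, by (G2). Each edge takes part in this at most once.
\item After stopping, naming the blocks that form $U_v(P)$ has at most $2^m$ possibilities.
\end{itemize}
Along each record, the product of these numbers is at most
\[
 (m^72^{\sigma d})^{\nu m}\,m^{2m}\,2^m\le2^{\nu(\sigma+10/c)k}\le2^{\delta k}\ .
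\]
A random descent in the tree reaches each leaf with probability at least $2^{-\delta k}$. Hence there are at most $2^{\delta k}$ records, and each determines $U_v(P)$.
\end{proof}

\section{First use: circuits}\label{sec:circuits}

\begin{lemma}[Matchings that respect a partition]\label{lem:respect}
Consider a partition of $V$ into at most $t$ parts, with entropy $H$. The fraction of matchings in $\cP$ that refine it is at most $2^{(-H+t/D+3/c)k}$.
\end{lemma}

\begin{proof}
We may assume that some member of $\cP$ refines it. Let the parts have sizes $\tau_ik$. By (G1) and (G2), the fraction is at most
\[
 m^{3m}\prod_i\max\{1/D,\tau_i\}^{\tau_ik}\ .
\]
Now use \eqref{eq:small} and the inequality $\tau\log\max\{1/D,\tau\}\le\tau\log\tau+1/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} for circuits]
Consider a circuit with $T\le2^k$ gates, and take the traces from Proposition~\ref{prop:unions}. For each $P\in\cP$, apply Lemma~\ref{lem:split} at the output with $K=P$. This gives a partition of $V$ into three parts that is refined by $P$ and has entropy at least $1$. The partition is determined by $U_v(P)$ and $U_{v'}(P)$, so it has at most $2T\cdot2^{2\delta k}$ possible values. By Lemma~\ref{lem:respect},
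\[
 1\le2T\cdot2^{(2\delta-1+3/D+3/c)k}\ .
\]
For $D,c$ sufficiently large and $\delta$ sufficiently small, $T\ge2^{(1-\varepsilon)k}$. Finally, (G1) gives $|\cH|\le(3D)^d=k^{O_\varepsilon(1)}$.
\end{proof}

\section{Second use: formulas}\label{sec:formulas}

A leaf of a formula determines all its ancestors. We can therefore charge several nested splits to one leaf, provided that the depth is small. The following balancing lemma is of the kind proved in~\cite{BCE,BoB}.

\begin{lemma}[Balancing]\label{lem:balance}
Let $k\ge2$. A monotone formula with $T\le k^j$ leaves is equivalent to one with at most $2^jT$ leaves and depth at most $3kj$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Put $s=k^{j-1}$. We claim that a formula with $T$ leaves can be rewritten as a monotone formula of depth at most $3T/s$ applied to pieces, where each piece has at most $s$ leaves and the pieces have at most $2T$ leaves in total. Induction on $j$, applied to the pieces, then proves the lemma.

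The claim is trivial for $T\le s$. Otherwise choose a deepest subformula $F$ with at least $T-s$ leaves, and write the whole formula as $E(F)$. The context $E$ has at most $s$ leaves. By monotonicity,
\[
 E(F)\equiv E(0)\vee(E(1)\wedge F)\ .
\]
After simplifying constants, use $E(0)$ and $E(1)$ as pieces. If $F$ is a leaf, we are done. Otherwise both of its children have fewer than $T-s$ leaves, and we apply the claim to them by induction on $T$. The resulting depth is at most $3+3(T-s)/s$, and every leaf is used at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} for formulas]
Consider a formula with $T\le4^k$ leaves. Lemma~\ref{lem:balance}, with $j=\lceil2k/\log k\rceil$, gives an equivalent formula with $2^{o(k)}T$ leaves and depth $O(k^2)$. It has at most $5^k$ nodes, so Proposition~\ref{prop:unions} applies to it.

Fix a constant $t$. For $P\in\cP$, let $K_0=P$ and let $w_0$ be the output. For $i=0,\ldots,t-1$, apply Lemma~\ref{lem:split} to $w_i$ and $K_i$. Call the resulting gate $v_i$ and its child $w_{i+1}$, and put $K_{i+1}=K_i^1$. These applications are valid because $K_i\subseteq J_{w_i}(P)$ and $|K_i|\ge4^{-i}m\ge2$.

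The sets $K_i^2,K_i^3$ for $i<t$, together with $K_t$, partition $P$. Their unions partition $V$ into $2t+1$ parts. By the chain rule, the entropy of this partition is at least
\[
 \sum_{i<t}\frac{|K_i|}{m}\cdot2\left(1-\frac{|K_{i+1}|}{|K_i|}\right)
 =2\left(1-\frac{|K_t|}m\right)\ge2-2^{1-t}\ .
\]
The partition is determined by the unions at the $2t$ nodes $v_0,w_1,\ldots,v_{t-1},w_t$. These nodes lie on one root-to-leaf path, so there are at most $2^{o(k)}T$ choices for them. There are then at most $2^{2t\delta k}$ choices for the unions. Lemma~\ref{lem:respect} gives
\[
 \frac{\log T}{k}\ge2-2^{1-t}-2t\delta-\frac{2t+1}D-\frac3c-o(1)\ .
\]
Choose $t$ large, then $D$ large and $\delta$ small, and finally $c$ large. We obtain $T\ge4^{(1-\varepsilon)k}$. The same parameters serve for the circuit bound.
\end{proof}

\subsection{From covers to distinct words}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
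Apply Theorem~\ref{thm:cover} with $\varepsilon/2$. Given a large $k$, take the largest $m$ for which $k_0=m\lceil c\log m\rceil\le k$. Then $k_0=k-o(k)$.

Create vertices $h_0,\ldots,h_m$. For each $j\in[m]$ and each $A\in\cH$ containing $(1,j)$, add a path from $h_{j-1}$ to $h_j$ that has new interior vertices and spells the $d$ elements of $A$. Substitute $x_A$ for the variables of its arcs. Attach to $h_m$ a path of $k-k_0$ arcs with fresh labels, and set its variables to $1$. Set all other variables to $0$.

The graph has $k^{O_\varepsilon(1)}$ vertices and $k$ labels. A walk of length $k$ chooses one selected edge for each $j$, and its labels are distinct exactly when these edges partition $V$. Thus the substitution turns $\DIST_{k,n}$ into $\COVER_\cH$. It increases neither the number of gates nor the number of leaves.
\end{proof}

\section{Discussion}

The two bases in the original NFA bounds have exact meanings for monotone computation. Base $2$ is the complexity of circuits, and base $4$ is the complexity of formulas. An NFA gives a monotone branching program, a model between these two. The automaton of~\cite{BB} is therefore exponentially more efficient than every monotone formula for the same task when $n$ is a sufficiently large power of $k$. The exact base for NFAs is not settled here.

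The Boolean proof uses only the inputs $x^P$ and $x^g$. Gaussian elimination separates them in polynomial time, by testing whether $1_V$ lies in the span of the selected edges. So the lower bound concerns monotonicity and gives no evidence against faster general algorithms. Since every edge has one element in each row, it also applies to $d$-Dimensional Matching with logarithmic $d$.

Two questions seem natural. First, Theorem~\ref{thm:main}(a) uses unbounded weights, and (b) uses labels. Is the monotone Boolean base of unlabeled, unweighted $k$-Path also $2$? Second, can the sets in Theorem~\ref{thm:cover} have size depending only on $\varepsilon$? If so, the Set Cover Conjecture would hold for monotone circuits even though it fails for general algorithms.

\appendix

\section{Proof of the gadget lemma}\label{app:gadget}

Include each of the $m^d$ edges in $\cH$ independently with probability $p=(\e D/m)^d$. Let $\cP$ consist of the perfect matchings in $\cH$ all of whose subsets obey the bound in (G2). We show that the other properties hold with probability $1-o(1)$.

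\paragraph{Property (G1)}
The bound on $|\cH|$ follows from Markov's inequality, since $\E|\cH|=(\e D)^d$. Let $X$ count all perfect matchings in $\cH$. Then $\E X=m!^{d-1}p^m\ge D^k/m!$. Grouping pairs of matchings by their number $j$ of common edges, and using $(m/\e)^j\le m!/(m-j)!\le m^j$, we get
\[
 \frac{\E X^2}{(\E X)^2}\le\sum_{j=0}^m\binom mj\left(\frac{(m-j)!}{m!}\right)^{d-1}p^{-j}
 \le(1+mD^{-d})^m=1+o(1)\ .
\]
Hence $X\ge0.9\,\E X$ with probability $1-o(1)$.

Condition on $P\subseteq\cH$, and fix $s\ge1$ edges of $P$. Put $\Phi=\max\{1,Ds/m\}^{ds}$. The expected number of partitions of their union is at most $\sum_{i=0}^s\binom si i!^{d-1}p^i$, where $i$ counts new edges. For $1\le i\le s$,
\[
 i!^{d-1}p^i\le\bigl(\e i\,(Di/m)^i\bigr)^d\le2^i\Phi\ .
\]
Indeed, for $i\le\sqrt m$ we have $\e i(Di/m)^i\le(\e D/\sqrt m)^i\le1$, and for $i>\sqrt m$ we have $(\e i)^d\le2^i$. The expectation is therefore at most $3^s\Phi$. By Markov's inequality, the conditional probability that $P\notin\cP$ is at most
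\[
 \sum_{s\ge1}\binom ms(3/m^2)^s=o(1)\ .
\]
So $\E(X-|\cP|)=o(\E X)$. With probability $1-o(1)$, we thus have $|\cP|\ge\E X/2\ge D^km^{-m}$.

\paragraph{Property (G3)}
In a linear relation among $t$ edges with nonzero coefficients, no element is covered exactly once. For $t$ independent uniform points of one row, this forces at least $t/2$ points to repeat earlier ones. That event has probability at most $2^t(t/m)^{t/2}$. The rows of uniformly random edges are independent, so the expected number of offending tuples in $\cH$ is at most
\[
 \sum_{1\le t\le\gamma m}(\e D)^{dt}(2\sqrt\gamma)^{dt}\le\sum_{t\ge1}2^{-dt}=o(1)\ .
\]

\paragraph{Property (G4)}
Put $\beta=(3D)^{-M}/8$ and $Q=\beta^{-1/\beta}$. Fix $t$ and $\lambda$ as in (G4). Let $a_1,\ldots,a_t$ be independent uniform points of one row. We bound the probability that $\sum_i\lambda_i1_{\{a_i\}}=0$.

The points $a_1,\ldots,a_m$ take at most $\beta m$ values with probability at most $2^m\beta^m$. Otherwise they are distinct on some index set $R\subseteq[m]$ with $|R|\ge\beta m$. Fix $R$ and condition on all points with indices outside $R$. The equation becomes $\sum_{i\in R}\lambda_i1_{\{a_i\}}=y$ for a fixed vector $y$. If it has a solution with distinct points, then $y$ takes each nonzero value at most $m/Q$ times. Every such solution has $y(a_i)=\lambda_i$ for all $i\in R$. These solutions have total probability at most $Q^{-|R|}\le\beta^m$.

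Summing over $R$, the probability for one row is at most $2(2\beta)^m\le(4\beta)^m$. The expected number of violations of (G4) is therefore at most
\[
 Mm\,q^{Mm}(\e D)^{Mk}(4\beta)^k\le Mm\,q^{Mm}2^{-k}=o(1)\ .
\]
This proves Lemma~\ref{lem:gadget}.\qed

\section{The matching upper bounds}\label{app:upper}

Call a family of subsets \emph{$r$-separating} if, for all disjoint $A,B$ with $|A|+|B|\le r$, some member contains $A$ and avoids $B$. Random subsets give such a family of size $2^ru^{O(1)}$ on a universe of size $u$.

\subsection{Circuits}

This construction is Nederlof's~\cite{Ned}, written as a single recurrence. Give the labeled arcs weights $x_{u,a,v}\in[0,\infty]$. We compute the least weight of a walk that spells a word of $L_{k,n}$.

Put $r=\lceil\sqrt k\rceil$. With probability at least $(k+1)^{-r}/2$, a random map $h:[n]\to[r]\times[k^2]$ is injective on a given $k$-set and sends at most $r$ of its elements to each first coordinate. So $2^{O(\sqrt k\log k)}\log(2n)$ maps suffice to handle every $k$-set. Fix one map $h$ and an $r$-separating family $\cF$ on $[k^2]$.

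For $v\in[n]$, $\mathbf t\in\{0,\ldots,r\}^r$, and $\mathbf F\in\cF^r$, put $T(v,\mathbf 0,\mathbf F)=0$. For $\mathbf t\ne\mathbf0$, put
\[
 T(v,\mathbf t,\mathbf F)=\min_{u,a,A}\Bigl(x_{u,a,v}
 +\max_{F'\in\cF,\ F'\supseteq A}T(u,\mathbf t-\mathbf e_i,\mathbf F[i\leftarrow F'])\Bigr)\ .
\]
Here $h(a)=(i,y)$, and we require $y\in F_i$, $A\subseteq F_i\setminus\{y\}$, and $|A|=t_i-1$. An empty minimum is $\infty$.

Say that a walk has \emph{type} $(v,\mathbf t)$ if it ends at $v$, its hashed labels are distinct, and $t_i$ of them have first coordinate $i$. Let $A_i$ be the set of second coordinates of these $t_i$ labels. Two statements hold by induction on $\sum_it_i$.
\begin{enumerate}[label=(\roman*)]
\item $T(v,\mathbf t,\mathbf F)$ is at most the weight of any walk of this type with $A_i\subseteq F_i$ for all $i$.
\item Suppose that $T(v,\mathbf t,\mathbf F)<\infty$, and let $B_i\subseteq[k^2]\setminus F_i$ satisfy $|B_i|\le r-t_i$. Then some walk of this type, with $A_i\cap B_i=\varnothing$ for all $i$, has weight at most $T(v,\mathbf t,\mathbf F)$.
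\end{enumerate}
For (i), take the last arc of the walk and $A=A_i\setminus\{y\}$. For (ii), take a minimizing triple and choose $F'\supseteq A$ that avoids $B_i\cup\{y\}$. Apply the induction hypothesis with $B_i\cup\{y\}$ in place of $B_i$, and append the arc.

The answer is thus the minimum of $T$ over all $h,v,\mathbf F$ and all $\mathbf t$ with $\sum_it_i=k$. Since $|\cF|^r\le2^{k+O(\sqrt k\log k)}$, the circuit has $2^{k+O(\sqrt k\log k)}n^{O(1)}$ gates.

For $\DIST$, read ``finite'' as $1$ and replace $\min,\max,+$ by $\vee,\wedge,\wedge$. For $\PATH$, add a start vertex with weight-zero arcs to all vertices, label each arc by its head, and simplify away the remaining inputs, which equal $\infty$.

\subsection{Formulas}

Let $\Phi_j(u,v,\Sigma)$ say that some walk from $u$ to $v$ spells $j$ distinct symbols of $\Sigma\subseteq[n]$. For $j=1$ this is a disjunction of variables. For $j\ge2$, divide-and-color~\cite{KMRR} with a $j$-separating family $\cF_j$ on $[n]$ gives
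\[
 \Phi_j(u,v,\Sigma)=\bigvee_{w\in[n],\,F\in\cF_j}
 \Phi_{\lceil j/2\rceil}(u,w,\Sigma\cap F)\wedge\Phi_{\lfloor j/2\rfloor}(w,v,\Sigma\setminus F)\ .
\]
Each level multiplies the size by at most $2^jn^{O(1)}$. There are $O(\log k)$ levels, and their values of $j$ sum to at most $2k+O(\log k)$. Hence $\DIST_{k,n}=\bigvee_{u,v}\Phi_k(u,v,[n])$ has a monotone formula with $4^kn^{O(\log k)}$ leaves.

\end{document}
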